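\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\R{\mathbb{R}}
\def\dd{\,\mathrm{d}}
\def\st{\tilde{\sigma}}
\DeclareMathOperator{\osc}{osc}

\title{On the number of equilibria in spatial systems of cities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Once the location of cities is given, are their sizes determined? We answer this question in the model of Lanzara and Santacesaria, which combines costly trade with endogenous commuting areas. Except at one value of the productivity spillover, every urban system supports an equilibrium at every level of commuting costs. We find the necessary and sufficient condition for uniqueness in all geographies with a given bound on trade costs, both for arbitrary and for large commuting costs. In the parameter region where urban location is indeterminate and city sizes were thought to be unique, $n$ cities support at least $2^n-1$ equilibria when commuting costs are large. With Euclidean distances they support exactly $2^n-1$, and exactly one is stable.
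\end{abstract}

\vspace{1cm}
\noindent JEL-Classification: C62, F10, R12, R13

\newpage

\section{Introduction}

Whether geography determines the size of cities matters for how we read the effects of shocks and policies. If it does, a city hit by a temporary shock can be expected to recover. If it does not, the same fundamentals may support very different outcomes. For regional models with fixed boundaries, \cite{allen2014} and \cite{allen2024} answer the question with an inequality between elasticities. The boundaries of a city are not fixed, however: a higher real wage lets it take commuters from its neighbors.

\cite{ls2025}, henceforth LS, introduce this margin in a general geography. Their main theorem concerns a given set of active business districts and large commuting costs. It states that an equilibrium then exists, and that it is unique if residential congestion is stronger than the productivity spillover. The required level of commuting costs is not explicit, and smaller commuting costs are left open. As the authors point out, their thresholds also depend on the choice of a closed set of Voronoi weights, within which the fixed point argument is carried out.

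In this paper, we study the whole set of equilibria, for all commuting costs. We first show that existence does not require large commuting costs. Unless the productivity spillover $\alpha$ equals $1/(\sigma-1)$, where $\sigma$ is the elasticity of substitution, every set of business districts supports an equilibrium in which all of them are active. At $\alpha=1/(\sigma-1)$ this statement is false.

Our main result is a necessary and sufficient condition for uniqueness in all geographies with a given bound on trade costs. It involves only that bound and the three elasticities of the model. Commuting costs, distances and the number of cities do not appear. The condition shows that moving boundaries have substantial effects: four cities can have multiple equilibria with congestion in residence and constant, or even slightly decreasing, returns in production.

We then return to large commuting costs, and again find the exact condition for uniqueness. With unrestricted trade costs and regular borders it reads $\alpha\le\min\{-\beta,1/(\sigma-1)\}$, where $\beta<0$ is the residential spillover. The second restriction is absent from the theorem of LS. When $1/(\sigma-1)<\alpha<-\beta$, the region they single out as empirically relevant, $n^*$ active districts support at least $2^{n^*}-1$ equilibria. Their uniqueness statement therefore fails if it is read as a statement about all equilibria. Its economic message survives: with Euclidean distances there are exactly $2^{n^*}-1$ equilibria, and only one is stable.

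The method draws on two lines of work. From semi-discrete optimal transport we take the fact that Voronoi weights can be recovered from the masses of the cells by concave maximization \citep{aurenhammer1998,geiss2013}. Variational arguments of this kind are used by \cite{ls2023} for market areas and by \cite{achdou2022} for a city with a single consumption good. On the trade side we use the symmetric reduction of \cite{allen2014} and the contraction coefficient of \cite{birkhoff1957}. \cite{cao2026} apply this coefficient to gravity models with constant elasticities, and \cite{klr2024} show how trade costs enter uniqueness conditions with two regions. These results do not cover moving boundaries, where labor supply to one city depends on wages in the others, with elasticities that have no upper bound. Our argument for uniqueness uses only the direction in which boundaries move.

\section{A model of cities with endogenous commuting areas}

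\subsection{Setup}

The model is that of LS. A mass $L>0$ of identical workers lives in a bounded, connected, open set $\X\subset\R^2$. There is a set $\Y\subset\X$ of $n$ potential business districts. We fix a subset $\Y^*=\{y_1,\dots,y_{n^*}\}$ of active ones, and identify $y_i$ with its index. The parameters satisfy
\[
\sigma>1,\qquad \alpha>-1,\qquad \beta<0,\qquad \delta>0,
\]
and we write $\theta=-1/\beta$.

\paragraph{Production and trade.} District $i$ employs $L_i$ workers at wage $w_i$ and produces its own variety with productivity $A_i=\bar A_iL_i^\alpha$. Demand has constant elasticity of substitution $\sigma$, and shipments bear iceberg costs $T_{ij}$. Price indices and market clearing are given by
\begin{equation}\label{eq:market}
P_i^{1-\sigma}=\sum_{j}\Big(\frac{T_{ji}w_j}{A_j}\Big)^{1-\sigma},\qquad
w_iL_i=\sum_j\Big(\frac{T_{ij}w_i}{A_iP_j}\Big)^{1-\sigma}w_jL_j .
\end{equation}

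\paragraph{Commuting and residence.} Let $u_i=\log(w_i/P_i)$. Living at $x$ and working at $y_i$ yields welfare $\bar b(x)\ell(x)^\beta e^{u_i-\delta d_i(x)}$. Here $\bar b$ is an exogenous amenity, $\ell$ is the density of residents, and $d_i(x)$ is the distance to $y_i$. The commuting areas are
\[
\Omega_i(u)=\{x\in\X:\ u_i-\delta d_i(x)>u_j-\delta d_j(x)\text{ for all }j\ne i\}.
\]
They form the additively weighted Voronoi tessellation with weights $\lambda=u/\delta$. Free mobility equalizes welfare at a level $V$, so that
\begin{equation}\label{eq:residence}
\ell(x)=\big(\bar b(x)e^{u_i-\delta d_i(x)}/V\big)^{\theta}\ \text{ on }\Omega_i(u),\qquad L_i=\int_{\Omega_i(u)}\ell\dd x,\qquad \sum_iL_i=L.
\end{equation}

\paragraph{Equilibrium.} A \textit{$\Y^*$-centric equilibrium} is a solution of \eqref{eq:market} and \eqref{eq:residence} with $w_i>0$ and $L_i>0$ for all $i\in\Y^*$. We count equilibria up to the choice of a numeraire.

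\paragraph{Stability.} We add a standard adjustment process to the model. In the short run the $L_i$ are given, goods markets clear, and the workers of each district choose where to live, reaching a welfare level $V_i$. Employment then changes according to
\begin{equation}\label{eq:dynamics}
\frac{\dot L_i}{L_i}=\log V_i-\sum_j\frac{L_j}{L}\log V_j .
\end{equation}
We check in Appendix \ref{app:large} that this process is well defined. An equilibrium is \textit{stable} if it is locally asymptotically stable under \eqref{eq:dynamics}, and \textit{unstable} if it is not Lyapunov stable.

\paragraph{Restrictions on the geography.} A \textit{geography} consists of $\X$, the sites, $\bar b$, $\bar A$, $T$ and the functions $d_i$. It does not include $\delta$.

\begin{assumption}\label{ass:bounds}
The function $\bar b$ is measurable, $0<\bar b_{min}\le\bar b\le\bar b_{max}$, and $0<\bar A_{min}\le \bar A_i\le\bar A_{max}$. Trade costs satisfy $1\le T_{ij}=T_{ji}\le T_{max}$, where $T_{max}>1$.
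\end{assumption}

\begin{assumption}\label{ass:d}
The functions $d_i\colon\R^2\to\R_+$ are continuous, and:
\begin{enumerate}[a)]
\item for $i\ne j$, every level set of $d_i-d_j$ in $\X$ has measure zero;
\item there are $c,C>0$ such that $c\|x-y_i\|\le d_i(x)\le C\|x-y_i\|$ on $\X$.
\end{enumerate}
\end{assumption}

Part a) follows from the admissibility condition in LS. Part b) is their local comparison with Euclidean distance, together with the requirement that $d_i$ vanish only at $y_i$. It is not used in the proofs of existence and uniqueness for arbitrary $\delta$. For uniqueness at large $\delta$ we need a further condition.

\begin{assumption}\label{ass:reg}
There are $c,C>0$ such that $|\{x\in\X: d_i(x)-d_j(x)\in I\}|\le C|I|$ for all $i\ne j$ and all intervals $I\subset[-c,c]$.
\end{assumption}

Euclidean distances satisfy this condition (Appendix \ref{app:euclid}). It plays the role of the bound on the speed of the borders that LS use in their proof. Remark \ref{rem:irregular} shows that it cannot be dropped.

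\section{Existence, uniqueness and multiplicity of equilibria}

We begin by writing the equilibrium conditions in a form that separates commuting from trade. We then treat arbitrary commuting costs, large commuting costs, and the choice of the urban system. The results are stated in terms of
\begin{align*}
\chi_1&=1-(\sigma-1)\alpha, & \gamma_1&=\chi_1-\sigma\beta, & \st&=\frac{\sigma-1}{2\sigma-1},\\
\chi_2&=1+\sigma\alpha, & \gamma_2&=\chi_2+(\sigma-1)\beta, & \kappa&=\frac{T_{max}^{\sigma-1}-1}{T_{max}^{\sigma-1}+1}\in(0,1).
\end{align*}
The parameters $\gamma_1$ and $\gamma_2$ are the same as in LS. They satisfy
\begin{equation}\label{eq:gammas}
\gamma_1+\gamma_2=2+\alpha-\beta>0,\qquad \gamma_2-\gamma_1=(2\sigma-1)(\alpha+\beta).
\end{equation}
Thus the condition $|\gamma_2/\gamma_1|<1$ of LS is equivalent to $\alpha+\beta<0$. For a vector $h$ indexed by districts, we write $\|h\|=\max_i|h_i|$ and $\osc h=\max_ih_i-\min_ih_i$. We write $h\equiv h'$ if $h-h'$ is a constant vector.

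\subsection{Using labor supplies to describe the equilibria}

Let $\Lambda$ be the set of $u\in\R^{n^*}$ for which all commuting areas have positive measure. For $u\in\Lambda$, define
\[
\mu_i(u)=\log\Big(\delta^2\int_{\Omega_i(u)}\bar b^{\theta}e^{-\theta\delta d_i}\dd x\Big),\qquad m_i(u)=\theta u_i+\mu_i(u).
\]
By \eqref{eq:residence}, $m(u)$ is the vector of log labor supplies, up to a constant. Trade is summarized by the map
\[
\Psi_i(v)=\frac1\st\log\frac{\sum_jK_{ij}e^{\st v_j}}{\sum_je^{\st v_j}},\qquad K_{ij}=T_{ij}^{1-\sigma}\bar A_i^{\st(\sigma-1)}\bar A_j^{\st\sigma}.
\]
This map is bounded, does not depend on $\delta$, and is unchanged when a constant is added to $v$. The next statement is Proposition 1 of LS in our variables.

\begin{proposition}\label{prop:system}
Suppose that Assumptions \ref{ass:bounds} and \ref{ass:d} hold. The $\Y^*$-centric equilibria are in one-to-one correspondence with the solutions $u\in\Lambda$, taken up to an additive constant, of
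\begin{equation}\label{eq:system}
\chi_1m(u)+\sigma u\equiv\Psi\big(\chi_2m(u)-(\sigma-1)u\big).
\end{equation}
\end{proposition}
\begin{proof} See Appendix \ref{app:props}. \end{proof}

The map $m$ need not be differentiable, and it blows up at the boundary of $\Lambda$. Its inverse is much better behaved.

\begin{proposition}\label{prop:supply}
Suppose that Assumptions \ref{ass:bounds} and \ref{ass:d} hold.
\begin{enumerate}[a)]
\item Let $u,u'\in\Lambda$, $h=u'-u$ and $g=m(u')-m(u)$. Then $g_i\ge\theta h_i$ if $i$ maximizes $h$, and $g_i\le\theta h_i$ if $i$ minimizes $h$. In particular, $\theta\|h\|\le\|g\|$.
\item The map $m\colon\Lambda\to\R^{n^*}$ is a homeomorphism. Its inverse, denoted $u(m)$, is Lipschitz.
\end{enumerate}
\end{proposition}
\begin{proof} See Appendix \ref{app:props}. \end{proof}

Part a) holds because the district with the largest gain in real wages loses no territory.

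\subsection{\texorpdfstring{$\Y^*$}{Y*}-centric equilibria for arbitrary commuting costs}

A single district has exactly one equilibrium, so we take $n^*\ge2$.

\begin{theorem}\label{theo:exist}
Suppose that Assumptions \ref{ass:bounds} and \ref{ass:d} hold.
\begin{enumerate}[a)]
\item If $\alpha\ne1/(\sigma-1)$, a $\Y^*$-centric equilibrium exists for every $\Y^*$ and every $\delta>0$.
\item If $\alpha=1/(\sigma-1)$ and $(\bar A_i/\bar A_j)^{\st}>T_{max}$ for some $i,j\in\Y^*$, no $\Y^*$-centric equilibrium exists for small $\delta$.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix \ref{app:exist}. \end{proof}

Part a) includes the case $\gamma_1=0$, which LS exclude. Our main result concerns uniqueness.

\begin{theorem}\label{theo:unique}
Fix $\alpha$, $\beta$, $\sigma$, $T_{max}$ and any $\delta>0$. Every geography satisfying Assumptions \ref{ass:bounds} and \ref{ass:d} has at most one $\Y^*$-centric equilibrium if and only if
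\begin{equation}\label{eq:U}
\chi_1\gamma_1>0\quad\text{and}\quad\kappa\rho\le1,\qquad\text{where }\ \rho=2\max\Big\{\frac{\chi_2}{\chi_1},0\Big\}-\frac{\gamma_2}{\gamma_1}.
\end{equation}
In that case it has exactly one. Moreover:
\begin{enumerate}[a)]
\item condition \eqref{eq:U} holds for every $T_{max}$ if and only if $\alpha<0$ and $\alpha\gamma_1\le\beta(1+\alpha)$;
\item if \eqref{eq:U} fails and $\gamma_1>0$, multiple equilibria occur in a geography with four districts, Euclidean distances, smooth amenities, and $T_{ij}=e^{\tau\|y_i-y_j\|}$ for some $\tau>0$.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix \ref{app:unique}. \end{proof}

For every $\alpha<1/(\sigma-1)$, the theorem gives the exact level of trade costs up to which uniqueness is guaranteed. With $(\alpha,\beta,\sigma)=(0.05,-0.3,5)$ this level is $T_{max}\approx1.18$, and with $(0,-0.3,9)$ it is $T_{max}\approx1.12$. With $\beta=-0.3$ and $\sigma=9$, uniqueness for all trade costs holds exactly up to $\alpha\approx-0.066$. Necessity refers to the class of geographies: a particular geography can have a unique equilibrium although \eqref{eq:U} fails.

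\subsection{\texorpdfstring{$\Y^*$}{Y*}-centric equilibria for large commuting costs}

We now fix the geography and let $\delta$ grow, as in Theorem 1 of LS.

\begin{theorem}\label{theo:large}
Fix $\alpha$, $\beta$, $\sigma$ and $T_{max}$. The following statements are equivalent.
\begin{enumerate}[a)]
\item For every geography satisfying Assumptions \ref{ass:bounds}--\ref{ass:reg}, there is $\delta^*$ such that exactly one $\Y^*$-centric equilibrium exists for $\delta>\delta^*$.
\item Either $\alpha\le1/(\sigma-1)$ and $\kappa\gamma_2<\gamma_1$, or $\gamma_1+\kappa\gamma_2\le0$.
\end{enumerate}
They hold for every $T_{max}$ if and only if $\alpha\le\min\{-\beta,1/(\sigma-1)\}$.
\end{theorem}
\begin{proof} See Appendix \ref{app:large}. \end{proof}

In the second case of b), condition \eqref{eq:U} holds and one can take $\delta^*=0$. In the first case, Euclidean distances give an explicit threshold.

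\begin{proposition}\label{prop:explicit}
Suppose that Assumption \ref{ass:bounds} holds, distances are Euclidean, $\alpha\le1/(\sigma-1)$ and $\kappa\gamma_2<\gamma_1$. Let the balls $B_r(y_i)$, $i\in\Y^*$, be disjoint and contained in $\X$. Put $s=\theta\delta r/2$, $b_*=(\bar b_{max}/\bar b_{min})^\theta$, and
\[
H=(\sigma-1)\log\frac{\bar A_{max}}{\bar A_{min}}+(2\sigma-1)\log T_{max}+\chi_1\log(2b_*).
\]
Then exactly one $\Y^*$-centric equilibrium exists whenever
\[
s\ge\max\Big\{3,\frac{H}{2\gamma_1}\Big\}\qquad\text{and}\qquad 2b_*\big(\chi_1+\kappa|\chi_2|\big)\,se^{-s}<\gamma_1-\kappa|\gamma_2| .
\]
\end{proposition}
\begin{proof} See Appendix \ref{app:explicit}. \end{proof}

This condition can be checked from the primitives and does not involve $n^*$. Commuting costs and the spacing of cities enter only through the product $\delta r$.

It remains to describe the equilibria when $\alpha>1/(\sigma-1)$ and $\gamma_1>0$. Given a constant $c>0$ and a nonempty set $S\subseteq\Y^*$, say that an equilibrium has \textit{type} $S$ if $L_i\ge cL$ for $i\in S$ and $L_i\le e^{-c\delta}L$ for $i\notin S$.

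\begin{theorem}\label{theo:count}
Suppose that Assumptions \ref{ass:bounds} and \ref{ass:d} hold, $\alpha>1/(\sigma-1)$ and $\gamma_1>0$. There are $c,\delta^*>0$ such that the following holds for $\delta>\delta^*$.
\begin{enumerate}[a)]
\item Every $\Y^*$-centric equilibrium has a type, and every type occurs. Hence there are at least $2^{n^*}-1$ equilibria.
\item If $\kappa\gamma_2<\gamma_1$ and distances are Euclidean, there are exactly $2^{n^*}-1$ equilibria. The one of type $\Y^*$ is stable, and all the others are unstable.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix \ref{app:large}. \end{proof}

The sites need not be in general position. All the parameter restrictions in the theorem hold when $1/(\sigma-1)<\alpha\le-\beta$, for instance at the values $(\alpha,\beta,\sigma)=(0.2,-0.3,9)$ proposed by LS. In the additional equilibria, some commuting areas shrink to null sets as $\delta$ grows. Their weights eventually leave each of the closed sets on which LS work, which is why the argument there does not detect them.

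\subsection{Consequences for spatial equilibria}

LS call a $\Y^*$-centric equilibrium a \textit{spatial equilibrium} if it survives infinitesimal deviations to the vacant sites in $\Y\setminus\Y^*$. Their Corollary 1, for admissible distances that obey the triangle inequality, states that every $\Y^*$-centric equilibrium does so if $\alpha>1/(\sigma-1)$, and that only those with $\Y^*=\Y$ do so if $\alpha<1/(\sigma-1)$. Combining it with our theorems gives the next result.

\begin{corollary}
Suppose that Assumptions \ref{ass:bounds} and \ref{ass:d} hold on $\Y$, with distances as just described.
\begin{enumerate}[a)]
\item If $\alpha<1/(\sigma-1)$, a spatial equilibrium exists for every $\delta>0$. It is unique if $\kappa\rho\le1$.
\item If $\alpha>1/(\sigma-1)$, then for every $\delta>0$ each nonempty subset of $\Y$ is the set of active districts of a spatial equilibrium.
\item Under the hypotheses of Theorem \ref{theo:count}\,b), the number of spatial equilibria for large $\delta$ is $\sum_{k=1}^n\binom nk(2^k-1)=3^n-2^n$.
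\end{enumerate}
\end{corollary}

\subsection{Discussion}

\subsubsection{Multiplicity without increasing returns}

The example behind Theorem \ref{theo:unique}\,b) works because a city's competitor for commuters need not be its main supplier. Cities 1 and 2 share a densely populated border, and so do cities 3 and 4. City 4 buys mostly from city 1, and city 2 from city 3. Suppose that some commuters switch from 2 to 1. Good 1 becomes cheaper, which raises the real wage in 4 and draws commuters from 3. Good 3 becomes more expensive, which lowers the real wage in 2 and sends more commuters to 1. When borders respond strongly enough, this loop sustains a second equilibrium even at $\alpha=0$.

\subsubsection{Persistence and recovery}

LS use the region $1/(\sigma-1)<\alpha<-\beta$ to reconcile the persistence of urban sites \citep{bleakley2012} with the recovery of city sizes after wartime destruction \citep{davis2002}. Theorem \ref{theo:count} supports this reading once uniqueness is replaced by uniqueness of the stable equilibrium. It also adds a qualification. A shock that leaves every city populated need not be reversed, since other equilibria with the same active districts exist. These resemble the unstable equilibria that separate dispersion from agglomeration in the core--periphery model \citep{fujita1999}. The small cities in them have exponentially small size, so only an extreme shock can bring the economy to one of them.

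\section{Concluding remarks}

We have determined when a system of cities with endogenous commuting areas has an equilibrium in every geography, and when that equilibrium is unique. Moving boundaries make the uniqueness condition strictly more demanding than in a regional model. When $\alpha>1/(\sigma-1)$, their effect on the number of equilibria persists however large commuting costs become.

Some questions remain open. Our exact count is proved for Euclidean distances, and for general distances we have only the lower bound. Our stability results are local and refer to the process \eqref{eq:dynamics}. Finally, the reduction to a single system of equations relies on symmetric trade costs.

\begin{thebibliography}{99}

\bibitem[Achdou et~al.(2022)]{achdou2022} Achdou, Y., G. Carlier, Q. Petit, and D. Tonon (2022). A simple city equilibrium model with an application to teleworking. arXiv:2207.12729.

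\bibitem[Allen and Arkolakis(2014)]{allen2014} Allen, T. and C. Arkolakis (2014). Trade and the topography of the spatial economy. \textit{Quarterly Journal of Economics} 129(3), 1085--1140.

\bibitem[Allen et~al.(2024)]{allen2024} Allen, T., C. Arkolakis, and X. Li (2024). On the equilibrium properties of spatial models. \textit{American Economic Review: Insights} 6(4), 472--489.

\bibitem[Aurenhammer et~al.(1998)]{aurenhammer1998} Aurenhammer, F., F. Hoffmann, and B. Aronov (1998). Minkowski-type theorems and least-squares clustering. \textit{Algorithmica} 20, 61--76.

\bibitem[Birkhoff(1957)]{birkhoff1957} Birkhoff, G. (1957). Extensions of Jentzsch's theorem. \textit{Transactions of the American Mathematical Society} 85, 219--227.

\bibitem[Bleakley and Lin(2012)]{bleakley2012} Bleakley, H. and J. Lin (2012). Portage and path dependence. \textit{Quarterly Journal of Economics} 127(2), 587--644.

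\bibitem[Cao and Wang(2026)]{cao2026} Cao, Z. and S. Wang (2026). Hilbert elasticity. arXiv:2612.40982.

\bibitem[Davis and Weinstein(2002)]{davis2002} Davis, D. R. and D. E. Weinstein (2002). Bones, bombs, and break points: The geography of economic activity. \textit{American Economic Review} 92(5), 1269--1289.

\bibitem[Evans and Gariepy(1992)]{evans1992} Evans, L. C. and R. F. Gariepy (1992). \textit{Measure Theory and Fine Properties of Functions}. CRC Press.

\bibitem[Fujita et~al.(1999)]{fujita1999} Fujita, M., P. Krugman, and A. J. Venables (1999). \textit{The Spatial Economy}. MIT Press.

\bibitem[Gei{\ss} et~al.(2013)]{geiss2013} Gei{\ss}, D., R. Klein, R. Penninger, and G. Rote (2013). Optimally solving a transportation problem using Voronoi diagrams. \textit{Computational Geometry} 46(8), 1009--1016.

\bibitem[Kucheryavyy et~al.(2024)]{klr2024} Kucheryavyy, K., G. Lyn, and A. Rodr\'iguez-Clare (2024). Spatial equilibria: The case of two regions. \textit{Journal of International Economics} 152, 104008.

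\bibitem[Kulpa(1997)]{kulpa1997} Kulpa, W. (1997). The Poincar\'e--Miranda theorem. \textit{American Mathematical Monthly} 104(6), 545--550.

\bibitem[Lanzara and Santacesaria(2023)]{ls2023} Lanzara, G. and M. Santacesaria (2023). Market areas in general equilibrium. \textit{Journal of Economic Theory} 211. arXiv:2110.15849.

\bibitem[Lanzara and Santacesaria(2025)]{ls2025} Lanzara, G. and M. Santacesaria (2025). On spatial systems of cities. arXiv:2504.21819.

\end{thebibliography}

\newpage
\appendix
\numberwithin{equation}{section}

\section{Mathematical Tools}

\subsection{Contraction of market access}

Let $\Pi(v)$ be the stochastic matrix with entries $K_{ij}e^{\st v_j}/\sum_kK_{ik}e^{\st v_k}$, and let $\bar\pi(v)$ be the probability vector proportional to $(e^{\st v_j})_j$. Then
\begin{equation}\label{eq:DPsi}
\partial\Psi_i/\partial v_j=\Pi_{ij}(v)-\bar\pi_j(v).
\end{equation}
Comparing rows $i$ and $k$ of $K$ also gives
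\begin{equation}\label{eq:Psibound}
\big|\Psi_i-\Psi_k-(\sigma-1)\log(\bar A_i/\bar A_k)\big|\le(2\sigma-1)\log T_{max}.
\end{equation}
The next lemma is the inequality of \cite{birkhoff1957}. We include a proof because we need its strict form.

\begin{lemma}\label{lem:birkhoff}
For all $v$ and $\zeta$, $\osc(\Pi(v)\zeta)\le\kappa\osc\zeta$. If $\zeta$ is not constant, then $\osc(\Psi(v+\zeta)-\Psi(v))<\kappa\osc\zeta$.
\end{lemma}
\begin{proof}
Let $Q=T_{max}^{\sigma-1}$. As $j$ varies, $\Pi_{ij}/\Pi_{kj}$ changes by a factor of at most $Q^2$. If row $k$ gives mass $p$ to a set of columns, row $i$ therefore gives it at most $Q^2p/(1-p+Q^2p)$. This exceeds $p$ by at most $(Q-1)/(Q+1)=\kappa$. The two rows are thus within $\kappa$ in total variation, which proves the first claim.

The derivative of $t\mapsto(\Psi_i-\Psi_k)(v+t\zeta)$ is then at most $\kappa\osc\zeta$. It is real analytic on $\R$, and it tends to $0$ as $t\to+\infty$ because both rows concentrate on the maximizers of $\zeta$. Hence it equals $\kappa\osc\zeta>0$ only at isolated points. Integrating over $[0,1]$ gives the second claim.
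\end{proof}

\subsection{Euclidean commuting areas}\label{app:euclid}

Let distances be Euclidean and $d=\|y_i-y_k\|$. Describe $x$ by $R=d_i(x)$ and by the angle $\vartheta$ between $x-y_i$ and $y_k-y_i$. By the law of cosines, $d_i(x)-d_k(x)=z$ implies
\begin{equation}\label{eq:hyperbola}
2R(d\cos\vartheta-z)=d^2-z^2 .
\end{equation}
In the same way, for $|z|<d$,
\begin{equation}\label{eq:polar}
d_i(x)-d_k(x)<z\iff\frac1R>\frac{1+\cos\vartheta}{d+z}-\frac{1-\cos\vartheta}{d-z}.
\end{equation}
For $u\in\Lambda$ we have $|u_i-u_k|<\delta d$. Thus $\Omega_i(u)$ is the intersection of $\X$ with a set that is star-shaped about $y_i$.

On $|z|\le d-\varepsilon$, the right-hand side of \eqref{eq:polar} is Lipschitz in $z$ with constant $2/\varepsilon^2$. The area element is $R^3\,|\mathrm d(1/R)|\dd\vartheta$, and $R$ is bounded on $\X$. Therefore
\begin{equation}\label{eq:strip}
|\{x\in\X:d_i-d_k\in I\}|\le C_\varepsilon|I|\qquad\text{for intervals }I\subset[-d+\varepsilon,d-\varepsilon].
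\end{equation}
In particular, Assumption \ref{ass:reg} holds.

\begin{lemma}\label{lem:euclid}
Let $r$, $s$ and $b_*$ be as in Proposition \ref{prop:explicit}, with $s\ge3$, and let $\bar\mu=\log(2\pi\bar b_{max}^\theta/\theta^2)$.
\begin{enumerate}[a)]
\item We always have $\mu_i(u)\le\bar\mu$. If $u_i\ge\max u-\delta r$, then $\mu_i(u)\ge\bar\mu-\log(2b_*)$.
\item If $\osc u\le\delta r$ and $\osc u'\le\delta r$, then $|\mu_i(u')-\mu_i(u)|\le\theta b_*se^{-s}\osc(u'-u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the upper bound in a), integrate over $\R^2$. For the lower bound, note that $\Omega_i(u)\supset B_{r/2}(y_i)$. This ball carries a fraction $1-(1+s)e^{-s}\ge1/2$ of $\int_{\R^2}e^{-\theta\delta d_i}$.

For b), apply \eqref{eq:polar} with $\varepsilon=r$. In each direction, the radii of the two star-shaped sets are at least $r/2$, and their reciprocals differ by at most $2\osc(u'-u)/(\delta r^2)$. Since $R^3e^{-\theta\delta R}$ decreases for $R\ge r/2$,
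\[
\big|e^{\mu_i(u')}-e^{\mu_i(u)}\big|\le2\pi\delta^2\bar b_{max}^\theta\Big(\frac r2\Big)^3e^{-s}\,\frac{2\osc(u'-u)}{\delta r^2}=\frac12e^{\bar\mu}\theta se^{-s}\osc(u'-u).
\]
Now divide by the lower bound $e^{\bar\mu}/(2b_*)$.
\end{proof}

\subsection{Two classical results}

The Poincar\'e--Miranda theorem \citep{kulpa1997} states that a continuous map $F$ from a box in $\R^{n^*}$ to $\R^{n^*}$ has a zero if each $F_i$ is nonpositive on one of the two faces orthogonal to axis $i$ and nonnegative on the other.

The relative isoperimetric inequality states that a subset $E$ of a disk $Q$ with $|E|\le|Q|/2$ has perimeter at least $c|E|^{1/2}$ inside $Q$, for an absolute constant $c>0$. We combine it with the coarea formula \citep[Sections 5.5 and 5.6]{evans1992}. Let $F$ be $2\delta$-Lipschitz on a disk $Q$ of radius $1/\delta$, and let $q(t)=|\{F>-t\}|/|Q|$. Integrating the perimeters of the level sets between $-t$ and $0$ gives, with another absolute constant,
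\begin{equation}\label{eq:iso}
q(t)\le1/2\quad\Longrightarrow\quad q(t)-q(0)\ge c\,t\sqrt{q(0)}\qquad(t>0).
\end{equation}

\section{Proofs}

We use the identities $\theta\gamma_1=\theta\chi_1+\sigma$ and $\theta\gamma_2=\theta\chi_2-(\sigma-1)$, and we put
\[
\Delta=(\sigma-1)\chi_1+\sigma\chi_2=(2\sigma-1)(1+\alpha)>0 .
\]
When comparing two pairs $(m,u)$ and $(m',u')$, we write
\[
g=m'-m,\qquad h=u'-u,\qquad\xi=\chi_1g+\sigma h,\qquad\zeta=\chi_2g-(\sigma-1)h .
\]
The linear map $(g,h)\mapsto(\xi,\zeta)$ is invertible, and
\begin{equation}\label{eq:inverse}
\Delta\, h=\chi_2\xi-\chi_1\zeta,\qquad\Delta\,(g-\theta h)=\theta(\gamma_1\zeta-\gamma_2\xi).
\end{equation}
If $\chi_1\gamma_1\ne0$, we also have
\begin{equation}\label{eq:gap}
\frac{\chi_2}{\chi_1}-\frac{\gamma_2}{\gamma_1}=\frac{\Delta}{\theta\chi_1\gamma_1}.
\end{equation}
Finally, $\gamma_1>\chi_1$. If $\gamma_1>0$, then by \eqref{eq:gammas} the conditions $\kappa\gamma_2<\gamma_1$ and $\kappa|\gamma_2|<\gamma_1$ are equivalent.

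\subsection{Proof of Propositions \ref{prop:system} and \ref{prop:supply}}\label{app:props}

\begin{proof}[Proof of Proposition \ref{prop:system}]
The reduction is that of \cite{allen2014}. Let $z_i=(A_i/w_i)^{\sigma-1}$ and $Z_i=\sum_jT_{ij}^{1-\sigma}z_j=P_i^{1-\sigma}$. Market clearing says that $(w_iL_i)_i$ is an invariant measure of the positive stochastic matrix $(T_{ij}^{1-\sigma}z_j/Z_i)$. By symmetry of $T$, so is $(z_iZ_i)_i$. Thus \eqref{eq:market} holds if and only if these two vectors are proportional, and exactly one choice of numeraire makes them equal.

With $w_i=A_iz_i^{-1/(\sigma-1)}$, the relations $w_iL_i=z_iZ_i$ and $e^{u_i}=w_iZ_i^{1/(\sigma-1)}$ are equivalent to
\[
z_i^{1/\st}=A_i^\sigma L_ie^{-(\sigma-1)u_i},\qquad Z_i^{1/\st}=A_i^{1-\sigma}L_ie^{\sigma u_i}.
\]
Hence $u$ is a vector of market-clearing log real wages at employment $(L_i)$ if and only if
\begin{equation}\label{eq:levels}
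L_i^{\st\chi_1}e^{\st\sigma u_i}=\sum_jK_{ij}L_j^{\st\chi_2}e^{-\st(\sigma-1)u_j}\qquad\text{for all }i.
\end{equation}
Conditions \eqref{eq:residence} determine $V$ and $\ell$ from $u$, and give $L_i=Le^{m_i(u)}/\sum_je^{m_j(u)}$. So an equilibrium solves \eqref{eq:system}. Conversely, at a solution of \eqref{eq:system} the ratio of the two sides of \eqref{eq:levels} is independent of $i$. Adding a constant $a$ to $u$ leaves $(L_i)$ unchanged and multiplies this ratio by $e^{(\sigma-1)a}$. Exactly one value of $a$ makes it equal to one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:supply}]
If $i$ maximizes $h$, then $\Omega_i(u)\subseteq\Omega_i(u')$, so $g_i\ge\theta h_i$. The case of a minimizer is symmetric. This proves a), and shows that $m$ is injective with a Lipschitz inverse.

For $u\in\R^{n^*}$, define
\begin{equation}\label{eq:density}
\ell_u(x)=\delta^2\bar b(x)^\theta\max_je^{\theta(u_j-\delta d_j(x))},\qquad N_i(u)=\int_{\Omega_i(u)}\ell_u\dd x,
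\end{equation}
so that $N_i=e^{m_i}$ on $\Lambda$. Ties have measure zero. By dominated convergence, $N$ is continuous and is the gradient of $G(u)=\theta^{-1}\int_\X\ell_u\dd x$. Also $G(u)\ge c\sum_ie^{\theta u_i}$ for some $c>0$. Given $\bar m\in\R^{n^*}$, the function $\sum_ie^{\bar m_i}u_i-G(u)$ therefore attains a maximum. At a maximizer $N_i(u)=e^{\bar m_i}$ for all $i$, so $u\in\Lambda$ and $m(u)=\bar m$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:exist}}\label{app:exist}

\begin{proof}
Let $\bar d=\max_i\sup_\X d_i$. Since every $\Omega_i(u)$ is nonempty for $u\in\Lambda$,
\begin{equation}\label{eq:oscu}
\osc u\le\delta\bar d\qquad\text{on }\Lambda.
\end{equation}
If $\chi_1\ne0$, consider the map from $\R^{n^*}$ to itself with components
\[
m\mapsto\frac1{\chi_1}\Big[\Psi_i\big(\chi_2m-(\sigma-1)u(m)\big)-\sigma\big(u_i(m)-\max_ju_j(m)\big)\Big].
\]
It is continuous by Proposition \ref{prop:supply} and bounded by \eqref{eq:oscu}. By Brouwer's theorem it has a fixed point $m$, and $u(m)$ solves \eqref{eq:system}.

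If $\chi_1=0$, then \eqref{eq:system}, \eqref{eq:Psibound} and \eqref{eq:oscu} give
\[
\sigma\delta\bar d\ge(\sigma-1)\log(\bar A_i/\bar A_j)-(2\sigma-1)\log T_{max}.
\]
Under the hypothesis of b), this is impossible for small $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:unique}}\label{app:unique}

Necessity rests on two constructions, which we present first. In both, $T_{ii}=1$. For $k\in(-1,1)$, define
\[
\psi_k(t)=\frac1\st\log\frac{(1+k)e^{\st t}+1-k}{(1-k)e^{\st t}+1+k}.
\]
This function is bounded, and $\psi_k(t)=kt+O(t^2)$.

\begin{lemma}\label{lem:four}
If $\gamma_1>0$ and \eqref{eq:U} fails, then for any $\delta>0$ some geography of the kind described in Theorem \ref{theo:unique}\,b) has at least two equilibria.
\end{lemma}
\begin{proof}
We first choose the difference between the two equilibria. We then build productivities and amenities that support both.

\textit{Step 1.} There are $k\in(0,\kappa]$ and $q\in\R$ such that
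\begin{equation}\label{eq:kq}
\frac1k>\frac{\gamma_2}{\gamma_1},\qquad q>\frac{\gamma_2}{\gamma_1},\qquad\chi_1\Big(\frac1k+q\Big)<2\chi_2 .
\end{equation}
If $\chi_1\le0$, then $\chi_2>0$, and any small $k$ and large $q$ will do. If $\chi_1>0$, then $\kappa\rho>1$. Since $-\gamma_2/\gamma_1<1$, this forces $\rho=2\chi_2/\chi_1-\gamma_2/\gamma_1$, which exceeds $\gamma_2/\gamma_1$ by \eqref{eq:gap}. Take $1/k$ strictly between $\max\{1/\kappa,\gamma_2/\gamma_1\}$ and $\rho$, and take $q$ slightly above $\gamma_2/\gamma_1$.

\textit{Step 2: trade costs.} Define $T_0\le T_{max}$ by $T_0^{\sigma-1}=(1+k)/(1-k)$. For the moment let $T_{14}=T_{23}=1$, and let the cost between any other two distinct districts be $T_0$. Let $\Psi^0$ be the map $\Psi$ with $\bar A=1$. Put
\[
v^0=(0,-M,0,-M),\qquad\zeta=t\,(1/k,-q,-1/k,q).
\]
Let $\xi$ be the vector with zero sum such that $\xi\equiv\Psi^0(v^0+\zeta)-\Psi^0(v^0)$. As $M\to\infty$,
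\[
\xi\to\tfrac12\psi_k(2t/k)\,(1,-1,-1,1)=t\,(1,-1,-1,1)+O(t^2).
\]
Define $(g,h)$ from $(\xi,\zeta)$ by \eqref{eq:inverse}. By \eqref{eq:kq}, we can fix a small $t>0$ and then a large $M$ such that
\begin{equation}\label{eq:signs}
h_i>h_j,\qquad g_i>\theta h_i,\qquad g_j<\theta h_j\qquad\text{for }(i,j)\in\{(1,2),(4,3)\}.
\end{equation}
These strict inequalities survive a small change in $T$, with $\xi$, $g$ and $h$ recomputed. So they hold for $T_{ij}=T_0^{\|\hat y_i-\hat y_j\|/\sqrt{1+\varepsilon^2}}$, where $\varepsilon>0$ is small and
\[
\hat y_1=(0,0),\quad\hat y_2=(1,0),\quad\hat y_3=(1,\varepsilon),\quad\hat y_4=(0,\varepsilon).
\]
We keep these trade costs from now on.

\textit{Step 3: employment and productivity.} Let $\mathbf e_1,\dots,\mathbf e_4$ be the standard basis of $\R^4$. For each pair $(i,j)$ in \eqref{eq:signs}, choose distinct $a,a'\in(h_j,h_i)$ and consider
\begin{equation}\label{eq:basis}
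(\mathbf e_i,e^{\theta h_i}\mathbf e_i),\quad(\mathbf e_j,e^{\theta h_j}\mathbf e_j),\quad(\mathbf e_j,e^{\theta a}\mathbf e_i),\quad(\mathbf e_j,e^{\theta a'}\mathbf e_i).
\end{equation}
The eight vectors obtained in this way form a basis of $\R^4\times\R^4$. Let $(N,N')$ be their combination with coefficients $c_i,c_j,1,1$ for each pair. Then
\[
\frac{N_i'}{N_i}=e^{\theta h_i}+\frac{e^{\theta a}+e^{\theta a'}}{c_i},\qquad\frac{N_j'}{N_j}=e^{\theta h_j}\frac{c_j}{c_j+2}.
\]
By \eqref{eq:signs}, we can choose $c_i,c_j>0$ so that these ratios are $e^{g_i}$ and $e^{g_j}$. Put $m=\log N$, and define $u$ and $\bar A$ by
\[
\chi_2m-(\sigma-1)u+\sigma\log\bar A=v^0,\qquad\chi_1m+\sigma u-(\sigma-1)\log\bar A=\Psi^0(v^0).
\]
This linear system is nonsingular because $\sigma^2\ne(\sigma-1)^2$. Note that $\Psi(v)\equiv(\sigma-1)\log\bar A+\Psi^0(v+\sigma\log\bar A)$. Therefore $u$ and $u'=u+h$ both solve \eqref{eq:system}, provided that the labor supplies \eqref{eq:density} at $u$ and $u'$ are $N$ and $N'$.

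\textit{Step 4: amenities.} Let $y_i=D\hat y_i$, and let $\X$ be a disk containing these points. For large $D$, each $y_i$ lies in $\Omega_i(u)\cap\Omega_i(u')$. For $(i,j)$ and $a$ as above, there is a point $x$ of the segment $[y_i,y_j]$ at which
\[
u_i'-\delta d_i(x)=u_j-\delta d_j(x)+a .
\]
Its distance from the midpoint does not depend on $D$, so for large $D$ the other two districts do not compete there. Since $h_j<a<h_i$, we get $x\in\Omega_j(u)\cap\Omega_i(u')$. The same applies to $a'$.

The pair of labor supplies at $u$ and $u'$ has the form $\int_\X\bar b(x)^\theta\,\mathbf f(x)\dd x$, where $\mathbf f\colon\X\to\R^8$ is bounded and does not depend on $\bar b$. We have just found eight points at which $\mathbf f$ is continuous and equals a positive multiple of the respective vector in \eqref{eq:basis}. Let $\varphi_1,\dots,\varphi_8$ be smooth probability densities supported near these points, and set $\bar b^\theta=\varepsilon'+\sum_ls_l\varphi_l$. The target $(N,N')$ has positive coordinates in the basis \eqref{eq:basis}. Hence, if $\varepsilon'>0$ and the supports are small, the linear system $\int\bar b^\theta\mathbf f=(N,N')$ has a solution with all $s_l>0$. The two equilibria are distinct because $h_1>h_2$.
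\end{proof}

The second construction is a \textit{circular geography}. Let $\X$ be the disk of radius 2 about the origin, with Euclidean distances, $\bar b=1$ and $\bar A=1$. Place $2J$ equally spaced sites on the unit circle, and let $d$ be the distance between adjacent ones. The trade cost between distinct sites is $T_s$ if they have the same parity and $T_o$ otherwise. Put
\[
K_s=1+(J-1)T_s^{1-\sigma},\qquad K_o=JT_o^{1-\sigma},\qquad k=\frac{K_s-K_o}{K_s+K_o}.
\]
Let $u$ equal $t\in[0,\delta d)$ at odd sites and $0$ at even sites. By symmetry, $m(u)$ takes one value at odd sites and one at even sites. Their difference $g(t)$ is continuous, with $g(0)=0$ and $g(t)\ge\theta t$. As $t\uparrow\delta d$, the even commuting areas vanish and $g(t)\to\infty$. System \eqref{eq:system} reduces to $\Phi(t)=0$, where
\[
\Phi(t)=\chi_1g(t)+\sigma t-\psi_k\big(\chi_2g(t)-(\sigma-1)t\big).
\]
One solution is $t=0$, and as $t\downarrow0$,
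\begin{equation}\label{eq:Phi}
\Phi(t)=\theta(\gamma_1-k\gamma_2)t+(\chi_1-k\chi_2)\big(g(t)-\theta t\big)+O\big(g(t)^2\big).
\end{equation}

\begin{lemma}\label{lem:circle}
Suppose that a) $\gamma_1\le0<\gamma_1+\kappa\gamma_2$, or b) $\chi_1\ge0$ and $\kappa\gamma_2\ge\gamma_1$. Then some circular geography has at least two equilibria for all large $\delta$.
\end{lemma}
\begin{proof}
It suffices to show that $\Phi$ changes sign on $(0,\delta d)$.

a) Take $T_s=T_{max}$ and $T_o=1$. As $J\to\infty$ we have $k\to-\kappa$, so we can fix $J$ with $\gamma_1-k\gamma_2>0$. By Lemma \ref{lem:euclid}\,b), $\sup_{0<t\le1}(g(t)-\theta t)/t\to0$ as $\delta\to\infty$. For large $\delta$, \eqref{eq:Phi} then gives $\Phi(t)>0$ for small $t>0$. Since $\chi_1<0$, we have $\Phi(t)\to-\infty$ as $t\uparrow\delta d$.

b) Take $J=1$ and $T_o=T_{max}$, so that $k=\kappa$. Then
\[
\chi_1-\kappa\chi_2=\gamma_1-\kappa\gamma_2+\beta\big(\sigma+\kappa(\sigma-1)\big)<0 .
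\]
Relative to $t=0$, the odd district gains at least a strip of width $t/(2\delta)$. Hence $g(t)-\theta t\ge c_\delta t$ for small $t$, with $c_\delta>0$, and \eqref{eq:Phi} gives $\Phi(t)<0$ for small $t>0$. On the other hand $\Phi(t)\ge\sigma t-\sup\psi_\kappa$, which is positive at $t=\delta d/2$ for large $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:unique}]
\textit{Sufficiency.} Assume \eqref{eq:U}, and let $u,u'$ solve \eqref{eq:system}. Let $i$ maximize $h$ and let $j$ minimize it. Then
\[
\xi_i-\xi_j=\chi_1\big(g_i-g_j-\theta\osc h\big)+\theta\gamma_1\osc h .
\]
The bracket is nonnegative by Proposition \ref{prop:supply}, and $\chi_1$ and $\gamma_1$ have the same sign. Hence $\osc\xi\ge\theta|\gamma_1|\osc h$. By \eqref{eq:inverse} and \eqref{eq:gap},
\[
\osc\zeta\le\Big|\frac{\chi_2}{\chi_1}\Big|\osc\xi+\frac{\Delta}{|\chi_1|}\osc h\le\Big(\Big|\frac{\chi_2}{\chi_1}\Big|+\frac{\Delta}{\theta\chi_1\gamma_1}\Big)\osc\xi=\rho\osc\xi .
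\]
If $\zeta$ were not constant, \eqref{eq:system} and Lemma \ref{lem:birkhoff} would give $\osc\xi<\kappa\osc\zeta\le\osc\xi$. So $\zeta$ is constant. Then $\xi$ is constant by \eqref{eq:system}, and so is $h$. Existence follows from Theorem \ref{theo:exist}.

\textit{Necessity and part b).} Suppose that \eqref{eq:U} fails. If $\gamma_1>0$, apply Lemma \ref{lem:four}. If $\gamma_1\le0$, then $\chi_1<0<\chi_2$ and $\gamma_2>0$, and $\rho=-\gamma_2/\gamma_1$ when $\gamma_1\neq0$. In this range, \eqref{eq:U} is thus equivalent to $\gamma_1+\kappa\gamma_2\le0$. So Lemma \ref{lem:circle}\,a) gives multiple equilibria for some value of $\delta$. Dilating the space and dividing $\delta$ by the same factor, with $T$ fixed, leaves \eqref{eq:system} unchanged. Hence we obtain an example for every $\delta$.

\textit{Part a).} Condition \eqref{eq:U} holds for all $\kappa<1$ if and only if $\chi_1\gamma_1>0$ and $\rho\le1$. If $\gamma_1<0$, then $\rho=-\gamma_2/\gamma_1>1$ by \eqref{eq:gammas}. If $\chi_1>0$, then $-\gamma_2/\gamma_1<1$ and
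\[
2\frac{\chi_2}{\chi_1}-\frac{\gamma_2}{\gamma_1}-1=\frac{(2\sigma-1)\big(\alpha\gamma_1-\beta(1+\alpha)\big)}{\chi_1\gamma_1}.
\]
In this case $\rho\le1$ if and only if $\alpha\gamma_1\le\beta(1+\alpha)$, which forces $\alpha<0$. Conversely, $\alpha<0$ implies $\chi_1>0$.
\end{proof}

\subsection{Proof of Theorems \ref{theo:large} and \ref{theo:count}}\label{app:large}

The proofs rely on four lemmas. In all four, the geography is fixed, $\gamma_1>0$, and $\delta$ is large. Constants, including those in $O(\cdot)$, do not depend on $\delta$ or on the vectors under consideration.

Adding a constant $a$ to $u$ raises the left-hand side of \eqref{eq:system} by $\theta\gamma_1a$ and does not change the right-hand side. So each equilibrium corresponds to exactly one \textit{normalized solution}, for which \eqref{eq:system} holds with equality.

Choose $r,c_0>0$ such that $B_r(y_i)\subset\X$ and $d_j-d_i>c_0$ on $B_r(y_i)$ for all $j\ne i$. Call district $i$ \textit{large} at $u$ if $u_i\ge\max u-c_0\delta$. In this case $B_r(y_i)\subset\Omega_i(u)$. As in LS, Assumption \ref{ass:d}\,b) and a rescaling of the integral by $\delta$ give a constant $C_0$ such that
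\begin{equation}\label{eq:mubounds}
\mu_i(u)\le C_0\ \text{ for all }i,\qquad\mu_i(u)\ge-C_0\ \text{ if $i$ is large}.
\end{equation}
For nonempty $S\subseteq\Y^*$ and constants $c_1,C_1>0$, define the open set
\[
W_S=\big\{u\in\Lambda:\ |u_i|<C_1\text{ for }i\in S;\ \ u_i<-c_1\delta\text{ and }\mu_i(u)<-c_1\delta\text{ for }i\notin S\big\}.
\]
On $W_S$ the districts in $S$ are large, so $m_i=O(1)$ for $i\in S$, while $m_i<-c_1\delta$ for $i\notin S$. A solution in $W_S$ therefore has type $S$, for a suitable constant $c$.

\begin{lemma}\label{lem:types}
There are $c_1,C_1>0$ with the following properties. If $\chi_1<0$, every normalized solution lies in some $W_S$, and every $W_S$ contains one. If $\chi_1\ge0$, normalized solutions exist and all lie in $W_{\Y^*}$.
\end{lemma}
\begin{proof}
A normalized solution satisfies $\theta\gamma_1u_i+\chi_1\mu_i=\Psi_i=O(1)$. Let $S$ be its set of large districts. By \eqref{eq:mubounds}, $u_i=O(1)$ on $S$, and in particular $\max u=O(1)$. For $i\notin S$ we get $u_i\le-c_0\delta+O(1)$, and hence $\chi_1\mu_i\ge\theta\gamma_1c_0\delta-O(1)$. If $\chi_1\ge0$, this contradicts \eqref{eq:mubounds}, so $S=\Y^*$. If $\chi_1<0$, it gives $\mu_i<-c_1\delta$ for a small $c_1$. In both cases $u\in W_S$.

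For existence, let $F(m)=\chi_1m+\sigma u(m)-\Psi(\chi_2m-(\sigma-1)u(m))$. Then $F_i=\gamma_1m_i-\sigma\mu_i/\theta-\Psi_i$. So there is $C_2>0$ such that
\begin{equation}\label{eq:Fsign}
|F_i-\gamma_1m_i|<\gamma_1C_2\qquad\text{whenever $i$ is large at }u(m).
\end{equation}
Fix $S$, with $S=\Y^*$ if $\chi_1\ge0$, and consider the box
\[
|m_i|\le C_2\ \ (i\in S),\qquad-C_3\delta\le m_i\le-C_2\ \ (i\notin S).
\]
On this box, \eqref{eq:mubounds} gives $\theta\max u\le C_2+C_0$. It also gives $\theta u_i\ge-C_2-C_0$ whenever $m_i\ge-C_2$, so every such district is large. By \eqref{eq:Fsign}, $F_i$ has the sign of $m_i$ on the faces $m_i=\pm C_2$. On a face $m_i=-C_3\delta$, we have $\max u=O(1)$ because $S$ is nonempty, and \eqref{eq:oscu} gives
\[
F_i\ge|\chi_1|C_3\delta-\sigma\delta\bar d-O(1).
\]
This is positive if $C_3$ is a large constant. By the Poincar\'e--Miranda theorem, $F$ has a zero in the box. At this zero the districts in $S$ are large, and by \eqref{eq:Fsign} the others are not. By the first paragraph, the solution lies in $W_S$.
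\end{proof}

Say that $S$ is \textit{regular} if distances are Euclidean, or if $S=\Y^*$ and Assumption \ref{ass:reg} holds. The next lemma says that districts in $S$ behave almost as if their borders were fixed, while labor supply to the others is almost perfectly elastic.

\begin{lemma}\label{lem:key}
Let $S$ be regular and $\eta>0$. For large $\delta$ and all $u,u'\in W_S$,
\[
\|g_S-\theta h_S\|\le\eta\|g\|,\qquad\|h\|\le\|h_S\|+\eta\|g\| .
\]
\end{lemma}
\begin{proof}
Let $\lambda=u/\delta$ and $f_i=\lambda_i-d_i$. For a set $U$ of districts, let $\Omega_U=\bigcup_{i\in U}\Omega_i$.

\textit{Step 1: attaching each district to one in $S$.} For $i\in S$, put $j(i)=i$. If $S=\Y^*$, nothing more is needed. Otherwise distances are Euclidean. Let $d_{ik}=\|y_i-y_k\|$ and $a_i=\min_{j\in S}d_{ij}$. Since $u\in\Lambda$, we have $\lambda_i>f_k(y_i)$ for all $k\ne i$. In particular $\lambda_i\ge-a_i-O(1/\delta)$.

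For $i\notin S$, let $p(i)$ maximize $f_k(y_i)$ over $k\ne i$. If $\lambda_i-f_{p(i)}(y_i)\ge1/\delta$, then $\Omega_i(u)$ contains the ball of radius $1/(2\delta)$ about $y_i$, which contradicts $\mu_i<-c_1\delta$. Therefore
\[
\lambda_{p(i)}-\lambda_i=d_{ip(i)}+O(1/\delta)>0 .
\]
The path $i,p(i),p(p(i)),\dots$ thus has no repetitions and ends at some $j(i)\in S$. Its length is $-\lambda_i+O(1/\delta)\le a_i+O(1/\delta)$, and is at least $a_i$. There are finitely many possible lengths, so for large $\delta$ the length equals $a_i$. Hence the path is a straight segment to a nearest site of $S$, and
\begin{equation}\label{eq:lambda}
\lambda_i=-a_i+O(1/\delta)\qquad\text{for all }i.
\end{equation}
The same estimate holds for $u'/\delta$. In all cases, then, $\|h\|=O(1)$ and $\|g_S\|=O(1)$. Both claims of the lemma are trivial when $\|g\|$ exceeds a large constant depending on $\eta$. We may therefore assume that $\|g\|=O(1)$, and we let constants depend on $\eta$.

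\textit{Step 2: little land moves between groups.} We claim that
\begin{equation}\label{eq:switch}
|\Omega_i(u)\cap\Omega_k(u')|=O(\|h\|/\delta)\qquad\text{if }j(i)\ne j(k).
\end{equation}
Let $t=2\|h\|/\delta=O(1/\delta)$. The set in question is contained in
\[
E=\big\{x\in\X:\ \min\{f_i(x),f_k(x)\}\ge\max_lf_l(x)-t\big\}.
\]
On $E$, the function $d_i-d_k$ is within $t$ of $\lambda_i-\lambda_k$. If $S=\Y^*$, then $\lambda_i-\lambda_k=O(1/\delta)$, and Assumption \ref{ass:reg} gives $|E|=O(t)$. Otherwise, since $E$ is symmetric in $i$ and $k$, we may assume that $a_i\ge a_k$. If $a_i-a_k<d_{ik}$, then \eqref{eq:lambda} and \eqref{eq:strip} give $|E|=O(t)$.

The remaining case is $a_i=a_k+d_{ik}$. Here $i\notin S$, and $y_k$ lies on a segment of length $a_i$ from $y_i$ to $y_{j(k)}$. With $p=p(i)$, the site $y_p$ lies on a segment of the same length from $y_i$ to $y_{j(i)}\ne y_{j(k)}$. Hence the unit vectors $e_k=(y_i-y_k)/d_{ik}$ and $e_p=(y_i-y_p)/d_{ip}$ are different.

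Write $x=y_i+Re\in E$, with $e$ a unit vector, and let $D$ be the diameter of $\X$. Since $f_p(y_i)\ge f_k(y_i)$ and distances are convex functions,
\[
t\ge f_p(x)-f_k(x)\ge R\Big(e\cdot e_k-\frac{d_p(y_i+De)-d_p(y_i)}{D}\Big).
\]
At $e=e_k$ the bracket is positive, because $e_k\ne e_p$. So $R=O(t)$ for $e$ in a fixed neighborhood of $e_k$. Outside this neighborhood, $1+\cos\vartheta$ is bounded away from zero in \eqref{eq:hyperbola}, while $z=d_i(x)-d_k(x)=-d_{ik}+O(1/\delta)$. That equation then gives $R$ as a uniformly Lipschitz function of $z$. In every direction, $R$ is thus confined to an interval of length $O(t)$. This proves \eqref{eq:switch}.

\textit{Step 3: the first inequality.} Fix $j\in S$ and let $U=\{i:j(i)=j\}$. Write $N_i=N_i(u)$ and $N_i'=N_i(u')$, so that
\[
\sum_{i\in U}\big(N_i'-e^{\theta h_j}N_i\big)=\int_{\Omega_U(u')}\ell_{u'}\dd x-e^{\theta h_j}\int_{\Omega_U(u)}\ell_u\dd x .
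\]
The contributions of $B_r(y_j)$ cancel, and the other balls $B_r(y_k)$, $k\in S$, meet neither domain. Outside these balls, both densities are $O(e^{-c\delta})$ for some $c>0$, and $|\ell_{u'}-e^{\theta h_j}\ell_u|=O(e^{-c\delta}\|h\|)$. By \eqref{eq:switch}, the right-hand side is therefore $O(e^{-c\delta}\|h\|)$.

On the left-hand side, each term with $i\ne j$ equals $N_i(e^{g_i}-e^{\theta h_j})=O(e^{-c_1\delta}\|g\|)$, since $\theta\|h\|\le\|g\|$. As $N_j$ is bounded below, $g_j-\theta h_j=o(1)\|g\|$.

\textit{Step 4: the second inequality.} Suppose that $t=(\max h-\max_Sh)/n^*>0$, so that $S\ne\Y^*$ and distances are Euclidean. Ordering the entries of $h$, we find a nonempty set $U$, disjoint from $S$, with $\min_Uh-\max_{U^c}h\ge t$. Let
\[
F=\max_{k\in U}(u_k-\delta d_k)-\max_{k\notin U}(u_k-\delta d_k).
\]
This function is $2\delta$-Lipschitz. Up to null sets, $\Omega_U(u)=\{F>0\}$ and $\Omega_U(u')\supseteq\{F>-t\}$ in $\X$. Let $i$ maximize $N_i$ over $U$. Since $\ell_{u'}\ge e^{-\|g\|}\ell_u$ and $N_k'\le e^{\|g\|}N_k$,
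\[
\int_{\{F>0\}}\ell_u\dd x\le n^*N_i,\qquad\int_{\{-t<F\le0\}}\ell_u\dd x\le\big(e^{2\|g\|}-1\big)n^*N_i .
\]
Let $Q=B_{1/\delta}(y_i)\subset\X$, and define $q$ as in \eqref{eq:iso}. On $Q$ we have $\ell_u\ge c\delta^2e^{\theta u_i}$, and $N_i=e^{\theta u_i+\mu_i}$. Hence
\[
q(0)=O(e^{\mu_i}),\qquad q(t)-q(0)=O(\|g\|e^{\mu_i}).
\]
In particular $q(t)\le1/2$. Next, let $R(\vartheta)$ be the radial function of the star-shaped set that defines $\Omega_i(u)$. In polar coordinates,
\[
e^{\mu_i}\le C\int_0^{2\pi}\min\{1,\delta R(\vartheta)\}^2\dd\vartheta\le 2\pi C\,q(0).
\]
Now \eqref{eq:iso} gives $t=O(\|g\|e^{\mu_i/2})=o(1)\|g\|$. Exchanging $u$ and $u'$ gives the same bound for $\min_Sh-\min h$.
\end{proof}

\begin{lemma}\label{lem:one}
If $S$ is regular and $\kappa\gamma_2<\gamma_1$, then $W_S$ contains at most one normalized solution.
\end{lemma}
\begin{proof}
At a normalized solution in $W_S$, the vector $v=\chi_2m-(\sigma-1)u$ satisfies $\sigma v=\Delta\, m-(\sigma-1)\Psi(v)$. Thus
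\begin{equation}\label{eq:v}
v_i=O(1)\ \ (i\in S),\qquad v_i\le-c\delta\ \ (i\notin S).
\end{equation}
Take two such solutions. Then $\xi=\Psi(v+\zeta)-\Psi(v)$, and \eqref{eq:v} holds on the whole segment from $v$ to $v+\zeta$. Along it, the columns of \eqref{eq:DPsi} outside $S$ are $o(1)$. Up to an error $o(1)\|g\|$, we may therefore replace the entries of $\zeta$ outside $S$ by one of its entries in $S$ when we apply this Jacobian. By \eqref{eq:DPsi} and Lemma \ref{lem:birkhoff},
\begin{equation}\label{eq:twobounds}
\osc\xi\le\kappa\osc\zeta_S+o(1)\|g\|,\qquad\|\xi\|\le\osc\zeta_S+o(1)\|g\|.
\end{equation}
By Lemma \ref{lem:key}, $\xi_S=\gamma_1g_S+o(1)\|g\|$ and $\zeta_S=\gamma_2g_S+o(1)\|g\|$. Since $\kappa|\gamma_2|<\gamma_1$, the first bound in \eqref{eq:twobounds} gives $\osc g_S=o(1)\|g\|$. The second then gives $\|\xi\|=o(1)\|g\|$, and hence $\|g_S\|=o(1)\|g\|$.

If $S=\Y^*$, this forces $g=0$. Otherwise $\chi_1<0$ by Lemma \ref{lem:types}, and $\|h\|=o(1)\|g\|$ by Lemma \ref{lem:key}. Then $\chi_1g=\xi-\sigma h=o(1)\|g\|$, and again $g=0$.
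\end{proof}

\begin{lemma}\label{lem:stable}
If $S$ is regular and $\kappa\gamma_2<\gamma_1$, a normalized solution in $W_S$ is stable when $S=\Y^*$ and unstable otherwise.
\end{lemma}
\begin{proof}
We first describe \eqref{eq:dynamics}. Let $m\equiv(\log L_i)_i$. By \eqref{eq:levels}, the market-clearing log real wages $\omega(m)$ are characterized, up to a constant, by
\[
\chi_1m+\sigma\omega\equiv\Psi\big(\chi_2m-(\sigma-1)\omega\big).
\]
By Lemma \ref{lem:birkhoff}, this is a fixed point problem for a contraction with modulus $\kappa(\sigma-1)/\sigma$. So $\omega$ is well defined and smooth modulo constants, and its derivative is $\phi(\Pi)$, where
\[
\phi(z)=\frac{\chi_2z-\chi_1}{\sigma+(\sigma-1)z}.
\]
Residential choices obey the first two conditions in \eqref{eq:residence}, with $u_i=\omega_i-\log V_i$ and $V=1$. By Proposition \ref{prop:supply}, $(\log V_i)_i\equiv\omega(m)-u(m)$. Thus \eqref{eq:dynamics} reads $\dot m\equiv\omega(m)-u(m)$, and its right-hand side is locally Lipschitz.

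Let $m^*$ correspond to the given solution. By \eqref{eq:v}, at this solution $\Pi=\Pi^0+o(1)$, where $\Pi^0$ is obtained by setting the columns outside $S$ to zero and renormalizing the rows. Its block $\Pi^0_{SS}$ is reversible, because $T$ is symmetric, and the invariant probability vector $\pi$ has entries bounded below. By Lemma \ref{lem:birkhoff}, the eigenvalues of this block on the subspace $\{\pi\cdot g_S=0\}$ lie in $[-\kappa,\kappa]$. On that interval,
\[
\phi(z)+\beta=\frac{\gamma_2z-\gamma_1}{\sigma+(\sigma-1)z}\le-\frac{\gamma_1-\kappa|\gamma_2|}{2\sigma-1}=:-c_2<0 .
\]
The matrix $\phi(\Pi^0)$ is block triangular, with diagonal blocks $\phi(\Pi^0_{SS})$ and $-(\chi_1/\sigma)I$.

Write $m\equiv m^*+g$ with $\pi\cdot g_S=0$. Given $\eta>0$, take $\delta$ large, and then $g$ in a small neighborhood of $0$. Lemma \ref{lem:key} gives
\begin{align*}
\dot g_S&=\big(\phi(\Pi^0_{SS})+\beta I\big)g_S+O(\eta\|g\|),\\
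\dot g_{S^c}&=-(\chi_1/\sigma)\,g_{S^c}+O(\|g_S\|)+O(\eta\|g\|),
\end{align*}
with constants independent of $\eta$. The additive constant that maintains $\pi\cdot g_S=0$ is $O(\eta\|g\|)$, because the main term in the first line is orthogonal to $\pi$.

Let $X$ be the $L^2(\pi)$ norm of $g_S$ and $Y$ the Euclidean norm of $g_{S^c}$. Then $\dot X\le-c_2X+C\eta(X+Y)$ wherever $X>0$. If $S=\Y^*$, then $Y=0$, and for small $\eta$ the solution is stable. Otherwise $c_3=-\chi_1/\sigma>0$, and
\[
\dot Y\ge c_3Y-CX-C\eta(X+Y)\qquad\text{wherever }Y>0.
\]
Let $\nu=c_3/(4C)$, and choose $\eta$ with $C\eta(1+\nu)<\min\{c_2\nu,c_3/4\}$. In the cone $\{X\le\nu Y,\ Y>0\}$ we have $\dot Y\ge c_3Y/2$, and $\dot X<0$ where $X=\nu Y$. A trajectory that starts in this cone therefore stays in it until it leaves the neighborhood, and it does leave. Hence the solution is unstable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:count}]
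Here $\chi_1<0<\gamma_1$. Part a) follows from Lemma \ref{lem:types}. With Euclidean distances every $S$ is regular, so part b) follows from Lemmas \ref{lem:one} and \ref{lem:stable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:large}]
Suppose that b) holds. If $\chi_1\ge0$ and $\kappa\gamma_2<\gamma_1$, Lemmas \ref{lem:types} and \ref{lem:one} give a). If $\gamma_1+\kappa\gamma_2\le0$, then $\gamma_1<0$ by \eqref{eq:gammas}. In this case \eqref{eq:U} holds, and Theorem \ref{theo:unique} gives a).

Suppose that b) fails. If $\chi_1\ge0$, apply Lemma \ref{lem:circle}\,b). If $\chi_1<0<\gamma_1$, apply Theorem \ref{theo:count}\,a) to any Euclidean geography. If $\gamma_1\le0$, apply Lemma \ref{lem:circle}\,a). In each case a) fails.

Finally, $\gamma_1+\kappa\gamma_2>0$ for $\kappa$ close to one. So b) holds for all $\kappa<1$ if and only if $\chi_1\ge0$ and $\gamma_2\le\gamma_1$. By \eqref{eq:gammas}, this means $\alpha\le\min\{-\beta,1/(\sigma-1)\}$.
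\end{proof}

\begin{remark}\label{rem:irregular}
Theorem \ref{theo:large} is false without Assumption \ref{ass:reg}. Take two sites at distance one, placed symmetrically about the center of a disk, with $\bar b=1$, $\bar A=1$, $T_{ii}=1$ and $T_{12}=T_{max}$. With $r_i=\|x-y_i\|$, let
\[
d_1=\tfrac12\big(r_1+r_2+(r_1-r_2)^3\big),\qquad d_2=\tfrac12\big(r_1+r_2-(r_1-r_2)^3\big).
\]
Then $\frac34r_i\le d_i\le3r_i$, the level sets of $d_1-d_2$ are the Euclidean ones, and $|d_1-d_2|\le1=d_1(y_2)=d_2(y_1)$. So Assumption \ref{ass:d} and the distance assumptions in Theorem 1 of LS hold. Let $0<\alpha<\min\{-\beta,1/(\sigma-1)\}$, and take $T_{max}$ so large that $\kappa\chi_2>\chi_1$. Expansion \eqref{eq:Phi} holds with $k=\kappa$, but now $g(t)\ge c_\delta t^{1/3}$ for small $t$. Hence $\Phi(t)<0$ for small $t>0$, while $\Phi(t)\to+\infty$ as $t\uparrow\delta$. There are multiple equilibria for every $\delta$.
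\end{remark}

\subsection{Proof of Proposition \ref{prop:explicit}}\label{app:explicit}

\begin{proof}
Let $u$ solve \eqref{eq:system}, and let $k$ maximize $u$. By \eqref{eq:Psibound}, Lemma \ref{lem:euclid}\,a) and $\chi_1\ge0$,
\[
\theta\gamma_1(u_k-u_i)=\Psi_k-\Psi_i+\chi_1(\mu_i-\mu_k)\le H\le\theta\gamma_1\delta r .
\]
So every solution has $\osc u\le\delta r$. For two solutions, Lemma \ref{lem:euclid}\,b) gives $\osc(g-\theta h)\le\theta\varepsilon\osc h$, where $\varepsilon=2b_*se^{-s}$. By Lemma \ref{lem:birkhoff},
\[
\theta(\gamma_1-\chi_1\varepsilon)\osc h\le\osc\xi\le\kappa\osc\zeta\le\kappa\theta\big(|\gamma_2|+|\chi_2|\varepsilon\big)\osc h .
\]
The second hypothesis on $s$ forces $\osc h=0$.

If $\chi_1>0$, existence follows from Theorem \ref{theo:exist}. If $\chi_1=0$, then $\theta\gamma_1=\sigma$. By \eqref{eq:Psibound}, the bounded continuous map $u\mapsto\sigma^{-1}\Psi(\chi_2m(u)-(\sigma-1)u)$ sends the closed convex set $\{\osc u\le\delta r\}\subset\Lambda$ into itself. By Brouwer's theorem it has a fixed point, which solves \eqref{eq:system}.
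\end{proof}

\end{document}
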